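\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[myheadings]{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\F}{F}

\title{A short proof that the nearly Gorenstein property persists in shifted numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20M14, 20M25, 13H10}
\keywords{Numerical semigroup, shifted family, pseudo-Frobenius numbers, nearly Gorenstein, almost symmetric}

\begin{document}

\begin{abstract}
Let $M_n=\langle n,n+r_1,\dots,n+r_k\rangle$, where $0<r_1<\dots<r_k$. Stamate and Strazzanti proved that, for large $n$, a natural bijection of pseudo-Frobenius numbers takes nearly Gorenstein vectors for $M_n$ to nearly Gorenstein vectors for $M_{n+r_k}$. We give a short elementary proof, by choosing coordinates in which this bijection is the identity. The proof works for all $n\geq r_k^2$, which improves the known bound, and it also gives the converse for $n\geq 2r_k^2$.
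\end{abstract}

\maketitle

\section*{Introduction}

Let $0=r_0<r_1<\dots<r_k$ be integers. The numerical semigroups $M_n=\langle n,n+r_1,\dots,n+r_k\rangle$, with $n$ coprime to $\gcd(r_1,\dots,r_k)$, form a \emph{shifted family}. Many of their features repeat with period $r_k$ once $n$ is large. Vu \cite{V} established this for the Betti numbers of the semigroup rings, as Herzog and Srinivasan had conjectured. For $n>r_k^2$, the minimal presentations of $M_n$ were described by Conaway et al.\ \cite{CGH}, and the Ap\'ery sets by O'Neill and Pelayo \cite{OP}. Parametric Presburger arithmetic gives eventual periodicity in great generality \cite{BGW}, but it does not specify the period or where the periodicity starts.

Herzog, Hibi, and Stamate introduced nearly Gorenstein rings in \cite{HHS}, and showed in \cite{HHS1} that this property is eventually periodic in shifted families with $k=2$. The case of arbitrary $k$ is due to Stamate and Strazzanti \cite{SS}. Correcting a statement of \cite{OP}, they construct bijections $\varphi_n^\lambda\colon \PF(M_n)\to\PF(M_{n+\lambda r_k})$ between sets of pseudo-Frobenius numbers. They then apply these maps to NG-vectors, the tuples of pseudo-Frobenius numbers whose existence characterizes nearly Gorenstein semigroups \cite{MS}. Their main result \cite[Theorem 3.4]{SS} is the first assertion of the theorem below under the hypothesis $n>N$, where $N$ is an explicit constant with $r_k^2+r_k-1\leq N<r_k^4$. Our aim is to give a simpler proof, which also covers a wider range.

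\medskip
\noindent{\bf Theorem \ref{NG}.} \emph{Let $n\geq r_k^2$ and $\lambda\in\N$. If $M_n$ is nearly Gorenstein with NG-vector $(f_0,\dots,f_k)$, then $M_{n+\lambda r_k}$ is nearly Gorenstein with NG-vector $(\varphi_n^\lambda(f_0),\dots,\varphi_n^\lambda(f_k))$. The converse holds if $n\geq 2r_k^2$.}
\medskip

The proof in \cite{SS} relies on the description of Ap\'ery sets in \cite{OP} and on the behaviour of minimum factorization lengths \cite{BOP}. The pseudo-Frobenius numbers are split into two classes, on which $\varphi_n^\lambda$ has different formulas. Since the definition of an NG-vector involves a difference of two such numbers, four cases arise, each with its own estimates.

We keep the plan of transporting NG-vectors, but we represent integers by triples, through the additive maps
\[
\pi_n(a,b,c)=\frac{a(n+r_k)+bn+cn(n+r_k)}{r_k}.
\]
Two observations then suffice. First, if $a$ and $b$ are small, the condition $\pi_n(a,b,c)\in M_n$ is unchanged when $n$ increases by $r_k$ (Proposition \ref{transfer}). Second, every pseudo-Frobenius number is represented by a triple with $a$ and $b$ small. So the same triples give the pseudo-Frobenius numbers of all the $M_{n+\lambda r_k}$ (Theorem \ref{PF}), and the main theorem follows by additivity, with no cases to distinguish. Ap\'ery sets and factorization lengths are not needed, and the only result we use without proof is the characterization from \cite{MS}. The analogous statement for almost symmetric semigroups is Corollary \ref{AS}.

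Some ingredients are borrowed. The monoid $\Gamma$ below is the usual semigroup of a projective monomial curve. Lemma \ref{pigeon} is a classical zero-sum argument; compare \cite[Lemma 4.1]{BOP}, \cite[Lemma 3.3]{CGH}, and \cite{GS}. The idea of passing from $M_n$ to $M_{n+r_k}$ by adding copies of the smallest and largest generators to a factorization underlies Proposition \ref{transfer}, and it appears in \cite{V}, in \cite[Section 4]{CGH}, and in the proof of \cite[Theorem 3.4]{SS}.

\section{Preliminaries}

A submonoid $H$ of $\N=\{0,1,2,\dots\}$ with finite complement is called a \emph{numerical semigroup}. The largest integer outside $H$ is its \emph{Frobenius number} $\F(H)$. The set $\PF(H)$ of \emph{pseudo-Frobenius numbers} consists of the integers $f\notin H$ such that $f+h\in H$ for all nonzero $h\in H$, or equivalently for all minimal generators $h$ of $H$.

\begin{notation}
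We fix the following data for the rest of the paper.
\begin{itemize}[leftmargin=*]
\item $0=r_0<r_1<\dots<r_k$ are integers, with $k\geq 2$. We set $r=r_k$, $d=\gcd(r_1,\dots,r_k)$, and $B=(r-1)^2$.
\item $n\geq r^2$ is an integer coprime to $d$. In particular, $n>B+r$.
\item $m=n+\lambda r$, where $\lambda\in\N$ is arbitrary. Thus every statement about $m$ applies also to $n$. The numerical semigroup $M_m$ is generated by $m+r_0,\dots,m+r_k$, minimally because $m>r$.
\item $\Gamma\subseteq\N^2$ is the monoid generated by the pairs $(r_j,r-r_j)$ for $0\leq j\leq k$. These include $(0,r)$ and $(r,0)$.
\item $L$ is the group $\{(a,b,c)\in\Z^3\mid a+b+cn\equiv 0 \bmod r\}$, and $e_j=(r_j,r-r_j,0)\in L$.
\end{itemize}
\end{notation}

Since $m\equiv n \bmod r$, we have a group homomorphism $\pi_m\colon L\to\Z$ given by
\begin{equation}\label{pi}
\pi_m(a,b,c)=\frac{a(m+r)+bm+cm(m+r)}{r}=a+m\cdot\frac{a+b+c(m+r)}{r},
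\end{equation}
and $\pi_m(a,b,c)\equiv a \bmod m$. Moreover $\pi_m(e_j)=m+r_j$, so that $M_m=\pi_m(\Gamma\times\{0\})$.

\begin{lemma}\label{kernel}
The kernel of $\pi_m$ is generated by $(m,0,-1)$ and $(0,m+r,-1)$. Consequently, for $(a,b,c)\in L$, we have $\pi_m(a,b,c)\in M_m$ if and only if
\[
\bigl(a+\alpha m,\ b+\beta(m+r)\bigr)\in\Gamma\quad\text{for some }\alpha,\beta\in\Z\text{ with }\alpha+\beta=c.
\]
\end{lemma}

\begin{proof}
Both vectors lie in the kernel. If $\pi_m(a,b,c)=0$, then $m$ divides $a$, so after subtracting a multiple of the first vector we may assume $a=0$. Then $b=-c(m+r)$, and $(0,b,c)$ is a multiple of the second vector. The last assertion follows from $M_m=\pi_m(\Gamma\times\{0\})$.
\end{proof}

\begin{lemma}\label{pigeon}
Let $(u,v)\in\Gamma$. If $u>B$, then $(u-r,v)\in\Gamma$. If $v>B$, then $(u,v-r)\in\Gamma$.
\end{lemma}

\begin{proof}
Write $(u,v)$ as a sum of generators, with as few summands as possible other than $(r,0)$ and $(0,r)$. Among any $r$ such summands, the pigeonhole principle gives a nonempty subsum whose first coordinate is divisible by $r$. Its second coordinate is then divisible by $r$ too, so it could be replaced by copies of $(r,0)$ and $(0,r)$. Hence there are at most $r-1$ such summands, and they contribute at most $(r-1)^2=B$ to each coordinate. Thus $(r,0)$ occurs in the sum if $u>B$, and $(0,r)$ occurs if $v>B$.
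\end{proof}

All our comparisons between $M_n$ and $M_m$ go through the next result.

\begin{proposition}\label{transfer}
Let $w=(a,b,c)\in L$ with $a,b<n$. If $\pi_n(w)\in M_n$, then $\pi_m(w)\in M_m$. The converse holds if, in addition, $a,b>B-r-n$.
\end{proposition}

\begin{proof}
By Lemma \ref{kernel}, it suffices to compare, for fixed integers $\alpha$ and $\beta$, the points
\[
p=\bigl(a+\alpha n,\ b+\beta(n+r)\bigr)\quad\text{and}\quad
q=\bigl(a+\alpha m,\ b+\beta(m+r)\bigr)=p+\alpha\lambda\,(r,0)+\beta\lambda\,(0,r).
\]
If either of them lies in $\Gamma\subseteq\N^2$, then $\alpha,\beta\geq 0$, because $a,b<n\leq m$. Therefore $p\in\Gamma$ implies $q\in\Gamma$.

For the converse, let $q\in\Gamma$ and go from $q$ to $p$ by subtracting the copies of $(r,0)$ and $(0,r)$ one at a time. Whenever $(r,0)$ is to be subtracted we have $\alpha\geq 1$, so the current first coordinate is at least $a+n+r>B$. Likewise, whenever $(0,r)$ is to be subtracted, the current second coordinate is at least $b+n+2r>B$. By Lemma \ref{pigeon} we never leave $\Gamma$, so $p\in\Gamma$.
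\end{proof}

\section{Pseudo-Frobenius numbers}

We now show that a single set of triples describes $\PF(M_m)$ for all $m$ at once.

\begin{theorem}\label{PF}
Let $W=\{(a,b,c)\in L\mid -r\leq a,b\leq B-r\}$. The set
\[
T=\{w\in W\mid \pi_m(w)\in\PF(M_m)\}
\]
is the same for all $m=n+\lambda r$, and $\pi_m$ maps it bijectively onto $\PF(M_m)$.
\end{theorem}

\begin{proof}
For $w\in W$, the condition $\pi_m(w)\in\PF(M_m)$ says that $\pi_m(w)\notin M_m$ and $\pi_m(w+e_j)\in M_m$ for all $j$. The first two coordinates of $w$ and of $w+e_j$ lie in $[-r,B]$. As $B<n$, both directions of Proposition \ref{transfer} apply to these triples, so $T$ does not depend on $m$.

If two elements of $W$ have the same image under $\pi_m$, their difference has the form $(\alpha m,\beta(m+r),-\alpha-\beta)$ by Lemma \ref{kernel}. Its first two coordinates have absolute value at most $B<m$, so $\alpha=\beta=0$. This proves injectivity.

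Finally, let $f\in\PF(M_m)$. Since $f+(m+r)$ and $f+m$ belong to $M_m$, there are $(u,v),(u',v')\in\Gamma$ such that
\[
f=\pi_m(u-r,\,v,\,0)=\pi_m(u',\,v'-r,\,0).
\]
As $f\notin M_m$, neither $(u-r,v)$ nor $(u',v'-r)$ is in $\Gamma$. Hence $0\leq u,v'\leq B$ by Lemma \ref{pigeon}. By Lemma \ref{kernel}, $v-(v'-r)=c(m+r)$ for some $c\in\Z$. Subtracting the kernel element $c\,(0,m+r,-1)$ from $(u-r,v,0)$, we obtain
\begin{equation}\label{rep}
f=\pi_m(u-r,\,v'-r,\,c),\qquad\text{where }(u-r,\,v'-r,\,c)\in W.
\end{equation}
This proves surjectivity.
\end{proof}

We can therefore define a bijection
\begin{equation}\label{phi}
\varphi_n^\lambda\colon\PF(M_n)\to\PF(M_{n+\lambda r}),\qquad \pi_n(w)\mapsto\pi_{n+\lambda r}(w)\quad(w\in T).
\end{equation}
Write $\varphi_n=\varphi_n^1$. Since $L$, $W$, and $T$ do not change when $n$ is replaced by $n+r$, we have $\varphi_n^\lambda=\varphi_{n+(\lambda-1)r}\circ\dots\circ\varphi_{n+r}\circ\varphi_n$.

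The next remark is not used in our proofs. It checks that these maps are the ones in \cite{SS}.

\begin{remark}
Let $S=\langle r_1,\dots,r_k\rangle$. Given $f\in\PF(M_n)$, let $i$ be the element of $S$ with $i\equiv f\bmod n$ and $i-dn\notin S$. Put $\psi(i)=i$ if $i<dn-r$, and $\psi(i)=i+dr$ otherwise. The bijection of \cite[Theorem 2.1]{SS} sends $f$ to the element of $\PF(M_{n+r})$ congruent to $\psi(i)$ modulo $n+r$. There is at most one such element, because $n+r\in M_{n+r}$. So we need only verify that $\varphi_n(f)\equiv\psi(i)\bmod (n+r)$.

The monoid $S$ is the projection of $\Gamma$ to the first coordinate, and it contains all large multiples of $d$. Descending in steps of $r$ by Lemma \ref{pigeon}, we see that it contains every multiple of $d$ greater than $B-r$. Write $f=\pi_n(a,b,c)$ with $(a,b,c)\in T$. Then $a\equiv f\bmod n$ by \eqref{pi}, and $d$ divides $a$ by \eqref{rep}, so $i=a+tdn$ for some $t\in\Z$. The numbers $a+tdn$ are negative for $t<0$ and belong to $S$ for $t>0$. Hence either $i=a\leq B-r<dn-r$ and $\psi(i)=a$, or $i=a+dn\geq dn-r$ and $\psi(i)=a+d(n+r)$. Either way, $\psi(i)\equiv a\equiv\pi_{n+r}(a,b,c)=\varphi_n(f)$ modulo $n+r$.
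\end{remark}

\begin{example}
Take $(r_1,r_2,r_3)=(2,6,7)$ and $n=88$. According to \cite[Example 2.2]{SS}, $\PF(M_{88})=\{281,1141,1145,1237\}$. These numbers are the images under $\pi_{88}$ of the elements of
\[
T=\{(17,4,0),\ (-3,-1,1),\ (1,-5,1),\ (5,-2,1)\}.
\]
Applying $\pi_{95}$ to the same triples gives $\PF(M_{95})=\{302,1327,1331,1430\}$.
\end{example}

\section{Nearly Gorenstein property}

Let $H$ be a numerical semigroup with minimal generators $h_0<\dots<h_k$, and let $\Bbbk$ be a field. One calls $H$ \emph{nearly Gorenstein} when the trace of the canonical module of $\Bbbk[[H]]$ contains the maximal ideal \cite{HHS}. An \emph{NG-vector} for $H$ is a tuple $(f_0,\dots,f_k)$ of pseudo-Frobenius numbers such that
\[
h_j+f_j-f\in H\qquad\text{for all }f\in\PF(H)\text{ and }0\leq j\leq k.
\]
As in \cite{SS}, we use the criterion of Moscariello and Strazzanti \cite[Proposition 1.1]{MS}: $H$ is nearly Gorenstein if and only if it has an NG-vector.

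\begin{theorem}\label{NG}
Let $n\geq r_k^2$ and $\lambda\in\N$. If $M_n$ is nearly Gorenstein with NG-vector $(f_0,\dots,f_k)$, then $M_{n+\lambda r_k}$ is nearly Gorenstein with NG-vector $(\varphi_n^\lambda(f_0),\dots,\varphi_n^\lambda(f_k))$. The converse holds if $n\geq 2r_k^2$.
\end{theorem}

\begin{proof}
Write $f_j=\pi_n(w_j)$ with $w_j\in T$, so that $\varphi_n^\lambda(f_j)=\pi_m(w_j)$ by \eqref{phi}. By Theorem \ref{PF} and the additivity of $\pi_m$, the tuple $(\pi_m(w_0),\dots,\pi_m(w_k))$ is an NG-vector for $M_m$ if and only if
\begin{equation}\label{cond}
\pi_m(e_j+w_j-w)\in M_m\qquad\text{for all }w\in T\text{ and }0\leq j\leq k.
\end{equation}
The first two coordinates of $e_j+w_j-w$ lie in $[-B,B+r]$, and $B+r<n$. By Proposition \ref{transfer}, if \eqref{cond} holds for $n$, then it holds for $m$. If $n\geq 2r^2$, then $-B>B-r-n$, and the same proposition gives the converse.
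\end{proof}

\begin{example}
Take $(r_1,r_2,r_3)=(2,3,5)$ and $n=25$. From $\PF(M_{40})=\{359,361\}$, see \cite[Example 3.5]{SS}, we find that $T$ consists of $w=(1,-1,1)$ and $w'=(-1,1,1)$. Since $w-w'=e_1-e_0=e_3-e_2$, condition \eqref{cond} holds for the tuple $(w,w',w,w')$. Hence, for every multiple $m\geq 25$ of $5$, the semigroup $M_m$ has the NG-vector $(g+1,g-1,g+1,g-1)$, where $g=m(m+5)/5$. The bound of \cite{SS} for this family is $m>36$.
\end{example}

\section{Almost symmetric property}

A numerical semigroup $H$ is \emph{almost symmetric}, in the sense of Barucci and Fr\"oberg \cite{BF}, exactly when $(\F(H),\dots,\F(H))$ is an NG-vector for $H$ \cite[Proposition 1.1]{MS}. The following result extends \cite[Corollary 4.1]{SS} to our range and adds the converse.

\begin{corollary}\label{AS}
Let $n\geq r_k^2$ and $\lambda\in\N$. If $M_n$ is almost symmetric, then so is $M_{n+\lambda r_k}$. The converse holds if $n\geq 2r_k^2$.
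\end{corollary}

\begin{proof}
As observed in \cite[Proposition 1.3]{MS}, every NG-vector for a semigroup $H$ has $f_0=\F(H)$. Indeed, $h_0+f_0-\F(H)$ is an element of $H$ not exceeding $h_0$, and it is nonzero because $h_0+f_0\in H$; so it equals $h_0$. Thus $H$ is almost symmetric if and only if it has an NG-vector whose entries are all equal. The bijection $\varphi_n^\lambda$ and its inverse preserve equality of entries, so Theorem \ref{NG} gives both assertions.
\end{proof}

\end{document}
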